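# Superconvergent finite element methods that conserve mass and energy for the nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Li and Ma proved that their $k$-stage SAV–Gauss finite element method conserves mass and a modified energy, and has $H^1$ error $O(h^p+\tau^{k+1})$. We prove that its error at the time nodes is $O(h^p+\tau^{2k})$ in $H^1$ and, on convex domains, $O(h^{p+1}+\tau^{2k})$ in $L^2$. No grid-ratio condition is needed. We prove the same bounds for a second method, which conserves mass and the *original* energy for every nonlinearity. This method uses no multiplier or correction step, is solvable for all $\tau$ and $h$, and needs no nondegeneracy assumption. On convex domains it also converges, with a rate, to solutions that are only in $H^2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded interval, Lipschitz polygon or Lipschitz polyhedron. Put $A=-\Delta$ and $G(z)=f(|z|^2)z$, where $f=F'$ is real-valued. The equation $iu_t-\Delta u-f(|u|^2)u=0$ reads
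$$
u_t=i\big(Au-G(u)\big),\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0. \tag{1.1}
$$
It conserves
$$
M(v)=\int_\Omega|v|^2,\qquad E(v)=\frac12\int_\Omega\big(|\nabla v|^2-F(|v|^2)\big).
$$
Throughout, $h$ and $\tau$ are the mesh sizes and $p$ and $k$ the polynomial degrees in space and time.

### Previous results

* The modified Crank–Nicolson scheme [7] conserves $M$ and $E$ and has order two. See [1, 14] for its analysis.
* Feng, Li and Ma [9] conserve $M$ and a modified energy. For smooth solutions they prove an $L^\infty(0,T;H^1)$ error bound $O(h^p+\tau^{k+1})$ without a grid-ratio condition.
* Bai, Hu and Li [3] conserve $M$ and $E$ by correcting each Gauss step, and prove the same rate. To my knowledge this is the best error bound for a high-order finite element method conserving both quantities.
* Akrivis, Li, Tang and Zhang [2] use Lagrange multipliers and also conserve momentum in the periodic case. They prove conservation and study convergence numerically. Relaxation methods are developed in [15, 18] under nondegeneracy hypotheses. Methods that impose both laws as constraints face a common difficulty: $M'$ and $E'$ are linearly dependent at standing waves.
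* Nodal order $2k$ is known, for the cubic equation and under mesh conditions, for Gauss Runge–Kutta methods [16] and the continuous Galerkin method [17]. Each of these conserves only one of $M$ and $E$. For the latter method, estimates of order $k+1$ without a mesh condition are proved in [8].

### What is new

The following results are new for $k\ge2$, as far as I know.

1. For the method of [9] itself, the proved temporal order rises from $k+1$ to $2k$ at the nodes, and at all times after a local interpolation. On convex domains we also obtain the optimal spatial order in $L^2$ (Theorem 2).
2. We give a method that conserves $M$ and the original $E$ for every continuous $f$ and is solvable for all $\tau,h$ (Theorem 1). It satisfies the same order-$2k$ estimates, including at and near standing waves (Theorem 2).
3. On convex domains this method converges for $H^2$ solutions, again without a grid-ratio condition (Theorem 3).

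The second method combines two known devices. One is a quadratic auxiliary variable, used for polynomial energies in [10, 19]. The other is the temporal $L^2$ projection of energy-preserving collocation [13]. Assumed-strain integrators in elastodynamics [12] rest on a related idea. The observation that flat boundaries prevent order reduction goes back to [16].

## 2. The methods and the results

### Notation

Let $(\cdot,\cdot)$ and $\|\cdot\|_0$ be the inner product and norm of $L^2(\Omega)$, and let $\|v\|_1=\|\nabla v\|_0$ on $H^1_0(\Omega)$. There is $\sigma\in(\frac12,1]$ such that
$$
\|v\|_{H^{1+\sigma}}\le C\|Av\|_0\qquad(v\in H_0^1,\ Av\in L^2), \tag{2.1}
$$
and $\sigma=1$ if $\Omega$ is convex [11].

Let $S_h\subset H^1_0$ be the complex Lagrange space of degree $p\ge1$ on a shape-regular, quasi-uniform simplicial mesh with $h\le1$. Let $P_h$, $R_h$ and $I_h$ be the $L^2$ projection, the Ritz projection and the nodal interpolant. Define $A_h$ on $S_h$ by $(A_hv_h,w_h)=(\nabla v_h,\nabla w_h)$. The *discrete $H^2$ norm* is $\|v_h\|_2=\|A_hv_h\|_0$. Thus $\|v_h\|_m=\|A_h^{m/2}v_h\|_0$ for $m=0,1,2$.

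Let $t_n=n\tau$. We rescale each step to $s\in[0,1]$ and denote $\partial_s$ by a prime. Let $c_j,b_j$ $(1\le j\le k)$ be the Gauss nodes and weights on $[0,1]$. Let $\ell_j\in\mathbb P_{k-1}$ be the Lagrange basis and $a_{jl}=\int_0^{c_j}\ell_l$. We write $w_j=w(c_j)$ and $w_j'=w'(c_j)$.

Let $\mathcal I$ be interpolation at the $c_j$, and let $\Pi$ be the $L^2(0,1)$ projection onto $\mathbb P_{k-1}$. Define
$$
(Jw)(s)=w(0)+\int_0^s\mathcal I(w').
$$
These operators act pointwise in $x$. A spatial norm of a function of $s$ means its maximum over $[0,1]$. A norm of a tuple means the maximum over its entries.

### The methods

Set $u^0=I_hu_0$. Given $u^n$, find $U\in\mathbb P_k\otimes S_h$ with
$$
U(0)=u^n,\qquad U_j'=i\tau\big(A_hU_j-P_h(V_jU_j)\big)\quad(1\le j\le k). \tag{2.2}
$$
Then set $u_h(t_n+s\tau)=U(s)$ and $u^{n+1}=U(1)$. The two methods differ in the real potential $V$.

**Method (S)** is the SAV–Gauss method of [9]. With $\Psi(v)=\big(\frac12\int_\Omega F(|v|^2)+c_0\big)^{1/2}$ and $r^0=\Psi(u_0)$,
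$$
V=\frac{R\,f(|U|^2)}{\Psi(U)},\qquad R(s)=r^n+\int_0^s\mathcal I\big(\Psi(U)'\big),\qquad r^{n+1}=R(1). \tag{S}
$$

**Method (D)** uses a reconstructed density:
$$
V=\Pi f(Q),\qquad Q=J\big(|U|^2\big). \tag{D}
$$

Since $Q$ may be negative inside a step, we regard $f$ as defined on $\mathbb R$. Any extension with the stated regularity will do.

The only unknowns in (D) are $U_1,\dots,U_k$, and $V_j=b_j^{-1}\int_0^1\ell_jf(Q)\,ds$. All integrals are taken to be exact, which a fixed quadrature rule achieves when $f$ is a polynomial. For $k=1$, (D) is the modified Crank–Nicolson scheme. For linear $f$ it is the Gauss method with a quadratic auxiliary variable.

### Results

**Theorem 1.** *Let $f$ be continuous. For all $\tau>0$, all $h$ and all $u^n\in S_h$, method (D) has a solution. Every solution satisfies*
$$
M(u^{n+1})=M(u^n),\qquad E(u^{n+1})=E(u^n).
$$

For the error estimates let $\tau=T/N\le1$, and fix $K>\|u\|_{L^\infty(\Omega\times(0,T))}$. For (S) assume, as in [9], that $r(t)=\Psi(u(t))$ is positive on $[0,T]$. Define
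$$
\mathcal K(t)=\{v\in H^1_0:\ \|v\|_\infty\le K,\ \|v-u(t)\|_0\le\delta\}.
$$
For (D) take $\delta=\infty$. For (S) take $\delta>0$ so small that $\Psi^2\ge\frac12\min r^2$ on every $\mathcal K(t)$. This is possible because $\Psi^2$ is $L^2$-Lipschitz on $\{\|v\|_\infty\le K\}$. Call $u_h$ *admissible* if $u_h(t)\in\mathcal K(t)$ for all $t\in[0,T]$.

**Theorem 2.** *Let $f\in C^\infty(\mathbb R)$, and let $u\in C^\infty(\overline\Omega\times[0,T])$ solve (1.1). There are $h_0,\tau_0,C>0$ such that, for all $h\le h_0$ and $\tau\le\tau_0$, each of (S) and (D) has exactly one admissible solution, and*
$$
\max_{n\le N}\|u(t_n)-u^n\|_1\le C(h^p+\tau^{2k}),\qquad
\max_{n\le N}\|u(t_n)-u^n\|_0\le C(h^{p+\sigma}+\tau^{2k}). \tag{2.3}
$$
*Moreover:*

* *For (S), $\max_n|r(t_n)-r^n|\le C(h^{p+\sigma}+\tau^{2k})$.*
* *The bounds (2.3), with $\tau^{k+1}$ in place of $\tau^{2k}$, hold for $u(t)-u_h(t)$ at every $t\in[0,T]$.*
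* *On $[t_n,t_{n+1}]$, let $\tilde u_h$ be the polynomial of degree $2k-1$ interpolating $2k$ consecutive nodal values that include $u^n$ and $u^{n+1}$. Then (2.3) holds for $u(t)-\tilde u_h(t)$ at every $t\in[0,T]$.*

As in [9], we do not count the derivatives of $u$ that are used. No boundary compatibility condition is assumed beyond smoothness. The exponents $2k$, $p$ and, for convex $\Omega$, $p+1$ are optimal already for $f=0$.

Smoothness up to the corners is a strong assumption on a general polygon. The next theorem removes it.

**Theorem 3.** *Let $\Omega$ be convex, let $f\in C^2(\mathbb R)$, and let $u\in C([0,T];H^2\cap H^1_0)$ solve (1.1). There are $h_0,\tau_0,C>0$ such that, for all $h\le h_0$ and $\tau\le\tau_0$, method (D) has exactly one admissible solution, and*
$$
\max_{t\le T}\Big(\|u(t)-u_h(t)\|_0+\|u(t)-u_h(t)\|_1^2\Big)\le C\big(h+\tau^{2k/(2k+1)}\big).
$$

Constants $C$ never depend on $h$, $\tau$ or $n$.

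## 3. Preliminaries

We use the following standard facts [5], for $v_h\in S_h$ and sufficiently regular $v\in H^1_0$:
$$
\|P_hv\|_1\le C\|v\|_1,\qquad A_hR_hv=P_hAv, \tag{3.1}
$$
$$
\|v_h\|_{m+1}\le Ch^{-1}\|v_h\|_m\quad(m=0,1),\qquad \|v_h\|_\infty\le Ch^{-1/2}\|v_h\|_1, \tag{3.2}
$$
$$
\|v-R_hv\|_1\le\|v-I_hv\|_1\le Ch^\beta\|v\|_{H^{1+\beta}}\quad(\tfrac12<\beta\le p),\qquad
\|v-R_hv\|_0\le Ch^\sigma\|v-R_hv\|_1. \tag{3.3}
$$
We also use the usual $L^2$ and $L^\infty$ interpolation estimates. Comparing $R_hv$, $P_hv$ and $I_hv$ by means of (3.2) gives
$$
\|v-R_hv\|_\infty\le Ch^{1/2}\|v\|_{H^2},\qquad \|R_hv\|_2+\|P_hv\|_2+\|I_hv\|_2\le C\|v\|_{H^2}. \tag{3.4}
$$

**Lemma 1.** *There is $\theta\in(0,1)$ such that $\|v_h\|_\infty\le C\|v_h\|_0^\theta\|v_h\|_2^{1-\theta}$ on $S_h$.*

*Proof.* Let $v\in H^1_0$ solve $Av=A_hv_h$, so that $R_hv=v_h$. Since $\|v\|_1^2=(\nabla v_h,\nabla P_hv)$, we have $\|v\|_1\le C\|v_h\|_1$. Fix $\beta\in(\frac12,\sigma)$. By (3.2), (3.3), the embedding $H^{1+\beta}\subset C(\overline\Omega)$, interpolation and (2.1),
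$$
\|v_h\|_\infty\le\|I_hv\|_\infty+Ch^{-1/2}\|R_hv-I_hv\|_1\le C\|v\|_{H^{1+\beta}}\le C\|v_h\|_1^{1-\beta/\sigma}\|v_h\|_2^{\beta/\sigma}.
$$
Now use $\|v_h\|_1^2\le\|v_h\|_0\|v_h\|_2$. ∎

The next lemma is an abstract form of the stage bound in [9].

**Lemma 2.** *Let $U$ be a polynomial of degree at most $k$ with values in a Hilbert space, and suppose $\operatorname{Re}(U_j',U_j)=0$ for all $j$. Then $\|U(1)\|=\|U(0)\|$ and $\sum_jb_j\|U_j\|^2\le\|U(0)\|^2$.*

*Proof.* Let $\phi(s)=\|U(s)\|^2$. Then $\phi'\in\mathbb P_{2k-1}$ vanishes at the Gauss nodes, so $\phi(1)=\phi(0)$.

The polynomial $\psi=((s-1)\phi)'$ is a nonnegative multiple of $\prod_j(s-c_j)^2$ plus an element of $\mathbb P_{2k-1}$. Hence
$$
\sum_jb_j\phi_j=\sum_jb_j\psi_j\le\int_0^1\psi=\phi(0).\qquad∎
$$

**Lemma 3.** *Given $v,g_1,\dots,g_k\in S_h$, there is exactly one $Z\in\mathbb P_k\otimes S_h$ with*
$$
Z(0)=v,\qquad Z_j'=i\tau A_hZ_j+\tau g_j. \tag{3.5}
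$$
*For $m=0,1,2$,*
$$
\|Z(1)\|_m\le\|v\|_m+C\tau\|g\|_m,\qquad \|Z\|_m\le C\big(\|v\|_m+\tau\|g\|_m\big).
$$
*For $m=2$, both bounds also hold with $\|g\|_0$ in place of $\tau\|g\|_2$.*

*Proof.* Expand in an orthonormal eigenbasis of $A_h$. Each coefficient solves $z_j'=i\lambda z_j+\gamma_j$, where $\lambda$ is an eigenvalue of $\tau A_h$ and $\gamma_j$ is the corresponding coefficient of $\tau g_j$. With $a=(a_{jl})$, this is equivalent to
$$
(I-i\lambda a)(z_j)_j=z(0)\mathbf 1+a\gamma .
$$
By Lemma 2, $I-i\lambda a$ is invertible for every real $\lambda$. The matrix $a$ is also invertible: if $a\gamma=0$, then $\int_0^s\sum_l\gamma_l\ell_l\in\mathbb P_k$ has $k+1$ zeros, so $\gamma=0$. Therefore $|(I-i\lambda a)^{-1}|\le C/(1+|\lambda|)$ on $\mathbb R$.

If $z(0)=0$, this gives $\max_s|z(s)|\le C|\gamma|/(1+|\lambda|)$. If $\gamma=0$, Lemma 2 gives $|z(1)|=|z(0)|$ and $\max_s|z(s)|\le C|z(0)|$. The assertions follow by superposition and Parseval's identity. ∎

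## 4. Proof of Theorem 1

*Existence and mass.* For any fixed bounded real potentials $V_j$, a solution of (2.2) satisfies $\operatorname{Re}(U_j',U_j)=0$. By Lemma 2, the square linear system (2.2) is therefore uniquely solvable and conserves mass. Its solution lies in the nonempty compact convex set
$$
\Big\{U\in\mathbb P_k\otimes S_h:\ U(0)=u^n,\ \sum_jb_j\|U_j\|_0^2\le\|u^n\|_0^2\Big\}.
$$
Map $\hat U$ in this set to the solution with potential $\Pi f(J|\hat U|^2)$. This map is continuous, so Brouwer's theorem gives a solution of (D).

*Energy.* By (2.2), $\operatorname{Re}(A_hU_j-V_jU_j,U_j')=0$. Since $Q_j'=(|U|^2)_j'$, this says
$$
\frac{d}{ds}\|U(s)\|_1^2\Big|_{s=c_j}=\int_\Omega V_jQ_j'.
$$
Both $\frac d{ds}\|U(s)\|_1^2$ and $VQ'$ have degree at most $2k-1$ in $s$, and $Q'$ has degree at most $k-1$. Summing with the weights $b_j$ gives
$$
\|u^{n+1}\|_1^2-\|u^n\|_1^2=\int_\Omega\int_0^1\big(\Pi f(Q)\big)Q'=\int_\Omega\int_0^1f(Q)Q'=\int_\Omega\big(F(Q(1))-F(Q(0))\big).
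$$
By definition $Q(0)=|u^n|^2$. Since $(|U|^2)'$ has degree at most $2k-1$, we also have $Q(1)=|u^{n+1}|^2$ at every point of $\Omega$. Hence $E(u^{n+1})=E(u^n)$. ∎

The argument of Cazenave and Lions [6] now gives stability of ground states for all times and all step sizes.

**Corollary.** *Let $f(\rho)=|\rho|^\alpha$ with $0<d\alpha<2$, or $f(\rho)=-|\rho|^\alpha$ with $\alpha>0$ and $(d-2)\alpha<2$. Let $\mathcal G$ be the set of minimizers of $E$ on $\{v\in H_0^1:M(v)=M_0\}$, where $M_0>0$. For every $\epsilon>0$ there is $\epsilon'>0$, independent of $\tau$ and $h$, such that every solution of (D) with $\operatorname{dist}_{H^1}(u^0,\mathcal G)<\epsilon'$ satisfies $\operatorname{dist}_{H^1}(u^n,\mathcal G)<\epsilon$ for all $n\ge0$.*

*Proof.* Let $E_0$ be the constrained infimum, and suppose $M(v_l)\to M_0$ and $E(v_l)\to E_0$. By the Gagliardo–Nirenberg inequality, $E_0$ is finite and $(v_l)$ is bounded in $H^1_0$. A subsequence converges weakly in $H^1_0$ and strongly in $L^{2\alpha+2}$. Its limit is a minimizer, so the $H^1$ norms converge and the convergence is strong. In particular $\mathcal G\neq\emptyset$.

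If the corollary failed, Theorem 1 would produce such a sequence at distance at least $\epsilon$ from $\mathcal G$, a contradiction. ∎

## 5. A comparison polynomial with defect of order $2k$

Assume the hypotheses of Theorem 2. In [9] the numerical solution is compared with a temporal projection of $u$, which leaves a defect of order $k+1$. We construct a better comparison function.

Consider families $w=w_{n,\tau}\in C^\infty([0,1]\times\overline\Omega)$. In Sections 5 and 6, $w=O(\tau^l)$ means that *every* $C^\nu([0,1]\times\overline\Omega)$ norm of $w$ is at most $C_\nu\tau^l$, uniformly in $n$ and in small $\tau$. Put $y(s)=u(t_n+s\tau)$ and
$$
V[Y]=\Pi f\big(J|Y|^2\big)\ \text{ for (D)},\qquad V[Y]=\frac{J\Psi(Y)}{\Psi(Y)}\,f(|Y|^2)\ \text{ for (S)}.
$$

**Proposition 4.** *For small $\tau$ and each $n<N$ there are $W,\chi\in\mathbb P_k\otimes C^\infty(\overline\Omega)$, vanishing on $\partial\Omega$, such that*
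$$
W(0)=u(t_n),\qquad W_j'=i\tau\big(AW_j-V[W]_jW_j\big)+\tau\chi_j, \tag{5.1}
$$
$$
\chi=O(\tau^{2k}),\qquad W-y=O(\tau^{k+1}),\qquad W'=O(\tau),\qquad W(1)-u(t_{n+1})=O(\tau^{2k+1}). \tag{5.2}
$$
*For (S), in addition,*
$$
(J\Psi(W))(1)-r(t_{n+1})=O(\tau^{2k+1}). \tag{5.3}
$$

*Proof.* **Step 1: two classes of functions.** Call $w$ *slow* if $\partial_s^lw=O(\tau^l)$ for all $l\ge0$. For example, $y$ is slow. If $w$ is slow and $T_lw$ is its Taylor polynomial in $s$ of degree $l-1$ at $0$, then $w-T_lw=O(\tau^l)$.

Call $w$ *negligible* if
$$
w=O(\tau^k)\quad\text{and}\quad\int_0^1s^lw\,ds=O(\tau^{2k-l})\ \text{ for all }l\ge0 .
$$
For $l\ge k$ the second condition follows from the first. We record four rules.

**(a)** *Slowness is preserved by sums, products, smooth compositions, $A$, $\int_\Omega$, $\tau^{-1}\partial_s$, $\tau\int_0^s$, $\mathcal I$ and $\Pi$.*

Only the last two need comment. For $1\le l\le k$ we have $\partial_s^l\mathcal Iw=\partial_s^l\mathcal I(w-T_lw)=O(\tau^l)$, and higher derivatives vanish. The same holds for $\Pi$.

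**(b)** *If $w$ is slow, then $w-\mathcal Iw$ and $w-\Pi w$ are negligible.*

Both operators reproduce $T_kw$, so both differences are $O(\tau^k)$. For $l<k$ the $l$-th moment of $w-\Pi w$ is zero. By exactness of Gauss quadrature, the functional $w\mapsto\int_0^1s^l(w-\mathcal Iw)$ vanishes on $\mathbb P_{2k-l-1}$. Subtracting $T_{2k-l}w$ shows that its value is $O(\tau^{2k-l})$.

**(c)** *Negligibility is preserved by sums, conjugation, $A$, $\tau\int_0^s$, and multiplication by slow functions.*

For the integral, use
$$
\int_0^1s^l\Big(\tau\int_0^sw\Big)ds=\frac{\tau}{l+1}\int_0^1(1-s^{l+1})w\,ds .
$$
For a slow factor $v$, write $v=\sum_{\nu<k}v^{(\nu)}s^\nu+O(\tau^k)$, with $v^{(\nu)}=O(\tau^\nu)$ independent of $s$. The $\nu$-th term contributes $O(\tau^\nu\tau^{2k-l-\nu})$ to the $l$-th moment of $vw$, and the remainder contributes $O(\tau^{2k})$.

**(d)** *If $v,w$ are slow, $v-w$ is negligible and $\Phi$ is smooth in the real sense, then $\Phi(v)-\Phi(w)$ is negligible.*

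Indeed, $\Phi(v)-\Phi(w)=\big(\int_0^1D\Phi(w+\vartheta(v-w))\,d\vartheta\big)(v-w)$, and the first factor is slow.

**Step 2: the potentials.** For slow $w$ we have $w-Jw=\tau\int_0^s(1-\mathcal I)(\tau^{-1}w')$. By (a)–(c),
$$
Jw\text{ is slow},\qquad w-Jw\text{ is negligible},\qquad (w-Jw)(1)=O(\tau^{2k+1}). \tag{5.4}
$$
Let $Y$ be slow with $Y-y=O(\tau)$. For (S) this ensures that $\Psi(Y)$ is bounded away from zero when $\tau$ is small. The difference $V[Y]-f(|Y|^2)$ equals
$$
(\Pi-1)f(J|Y|^2)+\big[f(J|Y|^2)-f(|Y|^2)\big]\quad\text{for (D)},
$$
$$
\frac{f(|Y|^2)}{\Psi(Y)}\big[J\Psi(Y)-\Psi(Y)\big]\quad\text{for (S)}.
$$
In both cases, therefore,
$$
V[Y]\text{ is slow},\qquad V[Y]-f(|Y|^2)\text{ is negligible}. \tag{5.5}
$$

**Step 3: finitely many Picard iterations.** Let $B(Y)=AY-V[Y]Y$, where $A$ acts as a differential operator. Define
$$
Y^0=y,\qquad Y^{\nu+1}(s)=u(t_n)+i\tau\int_0^s\mathcal IB(Y^\nu)\qquad(0\le\nu\le k).
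$$
We claim that $Y^\nu$ is slow and $\tau^{-1}(Y^\nu-y)'$ is negligible. This is trivial for $\nu=0$. If it holds for $\nu$, then $Y^\nu-y$ is $O(\tau^{k+1})$, and it is negligible by (c). Next, $Y^{\nu+1}$ is slow by (a) and (5.5). Since $y'=i\tau(Ay-G(y))$,
$$
\frac{(Y^{\nu+1}-y)'}{i\tau}=(\mathcal I-1)B(Y^\nu)+A(Y^\nu-y)-\big(V[Y^\nu]-f(|Y^\nu|^2)\big)Y^\nu-\big(G(Y^\nu)-G(y)\big).
$$
Each term is negligible by (b)–(d) and (5.5). This proves the claim. Using the zeroth moment, we obtain
$$
Y^\nu-y=O(\tau^{k+1}),\qquad Y^\nu(1)-y(1)=O(\tau^{2k+1}).
$$

By the mean value formula, $Y^\nu-Y^{\nu-1}=O(\tau^l)$ implies $B(Y^\nu)-B(Y^{\nu-1})=O(\tau^l)$, and hence $Y^{\nu+1}-Y^\nu=O(\tau^{l+1})$. Starting from $Y^1-Y^0=O(\tau^{k+1})$, we get $Y^{k+1}-Y^k=O(\tau^{2k+1})$. Set
$$
W=Y^k,\qquad \chi=\tau^{-1}(Y^k-Y^{k+1})'.
$$
Then (5.1) and (5.2) hold. Applying (5.4) to $\Psi(W)$ and using (5.2) gives (5.3).

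**Step 4: boundary values.** Call a smooth function on $\overline\Omega$ *odd* if all its normal derivatives of even order, including order zero, vanish on every face. Call it *even* if all those of odd order vanish.

The faces are flat, so $A$ preserves oddness. By the Leibniz and chain rules:

* if $Y$ is odd, then $|Y|^2$ is even;
* a smooth function of an even function is even;
* an even function times an odd function is odd.

Linear operations in $s$ preserve both classes, and functions independent of $x$ are even. Hence $B$ preserves oddness, and it suffices to show that $u(t)$ is odd.

Choose orthonormal coordinates in which a given face $\Gamma$ lies in $\{x_d=0\}$. Suppose that $u,\partial_d^2u,\dots,\partial_d^{2l}u$ vanish on $\Gamma\times[0,T]$. This is true for $l=0$. Then the Taylor polynomial of $u$ of degree $2l$ in $x_d$ contains only odd powers. Since $G(-z)=-G(z)$, it follows that $\partial_d^{2l}G(u)=0$ on $\Gamma$. Apply $\partial_d^{2l}$ to
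$$
\partial_d^2u=iu_t-\sum_{\nu<d}\partial_\nu^2u-G(u).
$$
This gives $\partial_d^{2l+2}u=0$ on $\Gamma\times[0,T]$. Thus $u(t)$ and all $Y^\nu$ are odd, and $W$ and $\chi$ vanish on $\partial\Omega$. ∎

## 6. Proof of Theorem 2

Put $\varepsilon_1=h^p+\tau^{2k}$ and $\varepsilon_0=h^{p+\sigma}+\tau^{2k}$. Let $\xi^n=r^n-r(t_n)$ for (S) and $\xi^n=0$ for (D). For $m=0,1$ define
$$
e^n=u^n-R_hu(t_n),\qquad X_m^n=\|e^n\|_m+|\xi^n|+\varepsilon_m .
$$
Note that $X_0^n\le CX_1^n$, and that smallness of $X_1^n$ forces smallness of $h$ and $\tau$.

Fix $n$ and take $W,\chi$ from Proposition 4. Let $\mathcal B$ be the set of $U\in\mathbb P_k\otimes H_0^1$ with $U(s)\in\mathcal K(t_n+s\tau)$ for all $s$. For small $\tau$, $W\in\mathcal B$.

For $U\in\mathcal B$ and $|\xi|\le1$, let $G_j(U,\xi)=V_jU_j$, where for (S) we replace $r^n$ by $r(t_n)+\xi$. Then $G_j(W,0)=V[W]_jW_j$. For (S) put $\Lambda(v)=G(v)/(2\Psi(v))$, so that $\Psi(U)'=\operatorname{Re}(\Lambda(U),U')$.

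**Lemma 5.** *For $U,\hat U\in\mathcal B$, $|\xi|\le1$ and $m=0,1$,*
$$
\|G_j(U,\xi)-G_j(\hat U,\xi)\|_0\le C\|U-\hat U\|_0,
$$
$$
\|G_j(U,\xi)-G_j(W,0)\|_m\le C\big(\|U-W\|_m+|\xi|\big).
$$
*For (S), also $\|\Lambda(U_j)-\Lambda(W_j)\|_m\le C\|U-W\|_m$.*

*Proof.* If $\Phi$ is $C^2$ and $v,w$ take values in a fixed bounded set, then pointwise
$$
|\Phi(v)-\Phi(w)|\le C|v-w|,\qquad |\nabla(\Phi(v)-\Phi(w))|\le C|\nabla(v-w)|+C|v-w||\nabla w|. \tag{6.1}
$$
For (D), $G_j(U,\xi)(x)$ is a fixed smooth function of $(U(0),U_1,\dots,U_k)(x)\in\mathbb C^{k+1}$. This function does not depend on $\tau$. Since $\nabla W$ is bounded, (6.1) gives the result.

For (S), $G_j(U,\xi)=\kappa_j(U,\xi)G(U_j)$ with the scalar
$$
\kappa_j(U,\xi)=\frac{r(t_n)+\xi+\sum_la_{jl}\operatorname{Re}(\Lambda(U_l),U_l')}{\Psi(U_j)} .
$$
On $\mathcal K(t)$, the maps $1/\Psi$ and $\Lambda$ are bounded and Lipschitz in $L^2$. Also $\|Z'\|_0\le C\|Z\|_0$ for polynomials $Z$ of degree at most $k$. So $\kappa_j$ is bounded, and Lipschitz with respect to $\|U\|_0+|\xi|$. Now use (6.1) and
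$$
\kappa G(v)-\hat\kappa G(w)=\kappa\big(G(v)-G(w)\big)+(\kappa-\hat\kappa)G(w).
$$
The same splitting treats $\Lambda$. ∎

**Lemma 6 (one step).** *There is a constant $C_*$ with the following property. For every $L>0$ there is $\epsilon(L)\in(0,1]$ such that, if $\|e^n\|_2\le L$ and $X_1^n\le\epsilon(L)$, then (2.2) has exactly one solution $U\in\mathcal B$, and*
$$
\|U-W\|_m\le C_*X_m^n\qquad(m=0,1), \tag{6.2}
$$
$$
X_1^{n+1}\le(1+C_*\tau)X_1^n,\qquad X_0^{n+1}\le(1+C_*\tau)X_0^n+C_*\tau(X_1^n)^2, \tag{6.3}
$$
$$
\|e^{n+1}\|_2\le\|e^n\|_2+C_*X_1^n. \tag{6.4}
$$

*Proof.* In this proof, $C$ does not depend on $L$. Let $\eta=W-R_hW$. By (5.2) and (3.3),
$$
\|\eta\|_m+\tau^{-1}\|\eta'\|_m+\|\chi\|_m\le C\varepsilon_m\qquad(m=0,1).
$$
Apply $P_h$ to (5.1) and use (3.1). We find that $U=R_hW+Z$ solves (2.2) if and only if $Z$ solves (3.5) with $v=e^n$ and
$$
g_j=g_j(U)=P_h\Big[-i\big(G_j(U,\xi^n)-G_j(W,0)\big)-\chi_j+\tau^{-1}\eta_j'\Big].
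$$
The bracket belongs to $H_0^1$. By (3.1) and Lemma 5,
$$
\|g(U)\|_m\le C\big(\|U-W\|_m+|\xi^n|+\varepsilon_m\big)\qquad(m=0,1). \tag{6.5}
$$

*Existence and uniqueness.* For $\hat U$ in the closed set $\mathcal B_h=\mathcal B\cap(\mathbb P_k\otimes S_h)$, define $\mathcal T\hat U=R_hW+Z$, where $Z$ solves (3.5) with data $e^n$ and $g(\hat U)$. Since $\|g(\hat U)\|_0\le C$, Lemma 3 gives
$$
\|Z\|_0\le C(X_1^n+\tau),\qquad\|Z\|_2\le C(L+1).
$$
By Lemma 1, (3.4) and (5.2),
$$
\|Z\|_\infty+\|R_hW-y\|_\infty\le C(L+1)^{1-\theta}(X_1^n+\tau)^\theta+C(h^{1/2}+\tau).
$$
So if $\epsilon(L)$ is small, $\mathcal B_h$ contains $R_hW$ and $\mathcal T$ maps $\mathcal B_h$ into itself. By Lemmas 3 and 5, $\mathcal T$ has Lipschitz constant $C\tau<1$ in $\|\cdot\|_0$. It therefore has a unique fixed point $U=R_hW+Z$.

*Estimates for $e^{n+1}$.* Insert $U-W=Z-\eta$ into (6.5), apply Lemma 3, and absorb the term $C\tau\|Z\|_m$. This gives
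$$
\|Z\|_m+\|g\|_m\le CX_m^n\qquad(m=0,1),
$$
and hence (6.2). Next,
$$
e^{n+1}=Z(1)+R_h\big(W(1)-u(t_{n+1})\big).
$$
By (5.2) and (3.4), the last term is at most $C\tau^{2k+1}$ in all three norms. Lemma 3 yields
$$
\|e^{n+1}\|_m\le\|e^n\|_m+C\tau X_m^n\quad(m=0,1),\qquad \|e^{n+1}\|_2\le\|e^n\|_2+CX_0^n .
$$
This proves (6.4), and also (6.3) for (D).

*Estimate for $\xi^{n+1}$ in (S).* By (5.3),
$$
\xi^{n+1}-\xi^n=\sum_jb_j\operatorname{Re}\big[(\Lambda(U_j),U_j')-(\Lambda(W_j),W_j')\big]+O(\tau^{2k+1}).
$$
Since $U_j'-W_j'=i\tau A_hZ_j+\tau g_j-\eta_j'$, the bracket equals
$$
\big(\Lambda(U_j)-\Lambda(W_j),W_j'\big)+\big(\Lambda(U_j),\tau g_j-\eta_j'\big)+\tau\big(\Lambda(U_j),iA_hZ_j\big).
$$
The first two terms are bounded by $C\tau X_0^n$. For the third, write
$$
\big(\Lambda(U_j),A_hZ_j\big)=\big(A_hP_h\Lambda(W_j),Z_j\big)+\big(\nabla P_h[\Lambda(U_j)-\Lambda(W_j)],\nabla Z_j\big).
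$$
By (3.4), (3.1) and Lemma 5, this is bounded by $CX_0^n+C(X_1^n)^2$. Thus
$$
|\xi^{n+1}|\le|\xi^n|+C\tau\big(X_0^n+(X_1^n)^2\big).
$$
Since $X_1^n\le1$, (6.3) follows. ∎

**Completion of the proof.** We have $\xi^0=0$ and $e^0=I_hu_0-R_hu_0$. By (3.2) and (3.3), $X_m^0\le C_0\varepsilon_m$ and $\|e^0\|_2\le C_0$ for some $C_0$. Put $C_1=C_0e^{C_*T}$.

Suppose the conclusions of Lemma 6 hold for steps $0,\dots,n-1$. Then $X_1^l\le C_1\varepsilon_1$ for $l\le n$. We bound $\|e^n\|_2$ in two cases.

* If $\tau\le h$, then $\varepsilon_1\le2h$, and (3.2) gives $\|e^n\|_2\le2CC_1$.
* If $\tau>h$, then $\varepsilon_1\le2\tau$, and (6.4) gives $\|e^n\|_2\le C_0+2C_*C_1T$.

Let $L$ be the larger of these two constants. It is independent of $n$, $h$ and $\tau$. Choose $h_0,\tau_0$ so that $C_1\varepsilon_1\le\epsilon(L)$. Then Lemma 6 applies at step $n$, and by induction at every step.

This proves existence and uniqueness of the admissible solution, and $X_1^n\le C\varepsilon_1$. Since $\varepsilon_1^2\le2\varepsilon_0$, the second inequality in (6.3) gives $X_0^n\le C\varepsilon_0$. Together with (3.3), these bounds yield (2.3) and the estimate for $r^n$.

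The estimate for $u_h(t)$ follows from (6.2) and $W-y=O(\tau^{k+1})$. Finally, interpolation at $2k$ equidistant nodes is stable with a constant depending only on $k$, and its error on $u$ is at most $C\tau^{2k}$ in $H^1$. This gives the estimate for $\tilde u_h$. ∎

## 7. Proof of Theorem 3

Now $\Omega$ is convex, so $\sigma=1$.

**Lemma 7.** *Let $\Phi:\mathbb C^l\to\mathbb C$ be $C^2$ in the real sense, with $\Phi(0)=0$. If $v_h\in S_h^l$ and $\|v_h\|_\infty\le K$, then $\|P_h\Phi(v_h)\|_2\le C\|v_h\|_2$.*

*Proof.* Using the Dirichlet Laplacian componentwise, let $v=A^{-1}A_hv_h$ and $w=(I+h^2A)^{-1}v_h$. The maximum principle, applied to $\operatorname{Re}(e^{i\vartheta}w)$ for all real $\vartheta$, gives $\|w\|_\infty\le K$. Since $v_h=R_hv$,
$$
\|Aw\|_0\le\|Av\|_0+h^{-2}\|v_h-v\|_0\le C\|v_h\|_2 .
$$
Also $v_h-w=h^2Aw$. The Gagliardo–Nirenberg inequality $\|\nabla w\|_{L^4}^2\le C\|w\|_\infty\|w\|_{H^2}$ gives $\|\Phi(w)\|_{H^2}\le C\|Aw\|_0$. By (3.2) and (3.4),
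$$
\|P_h\Phi(v_h)\|_2\le Ch^{-2}\|\Phi(v_h)-\Phi(w)\|_0+C\|\Phi(w)\|_{H^2}\le C\|Aw\|_0 .\qquad∎
$$

Put $\mu=h+\tau^{2k/(2k+1)}$. Let $\mathcal S$ be the map $v\mapsto Z(1)$ defined by (3.5) with $g=0$. Then $\mathcal S=\omega(\tau A_h)$, where $\omega(\lambda)$ is the $(k,k)$ Padé approximant of $e^{i\lambda}$. For real $\lambda$ it satisfies $|\omega(\lambda)|=1$ and $|\omega(\lambda)-e^{i\lambda}|\le C|\lambda|^{2k+1}$. The following linear estimate is of classical type; compare [4].

**Lemma 8.** *For $v\in H^2\cap H_0^1$ and $t_l\le T$, $\ \|\mathcal S^lP_hv-e^{it_lA}v\|_0\le C\mu\|Av\|_0$.*

*Proof.* We have
$$
|\omega(\lambda)^l-e^{il\lambda}|\le\min\big(2,Cl|\lambda|^{2k+1}\big)\le Cl^{1/(2k+1)}|\lambda| .
$$
With (3.4), this gives $\|(\mathcal S^l-e^{it_lA_h})P_hv\|_0\le C\tau^{2k/(2k+1)}\|Av\|_0$.

For the spatial error, let $\tilde v$ be the projection of $v$ onto the eigenfunctions of $A$ with eigenvalue at most $1/h$. Then $\|v-\tilde v\|_0\le h\|Av\|_0$ and $\|A^2\tilde v\|_0\le h^{-1}\|Av\|_0$.

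Put $w=e^{itA}\tilde v$ and $z=e^{itA_h}P_h\tilde v-R_hw$. Then $z_t-iA_hz=P_h(w_t-R_hw_t)$, whose norm is at most $Ch^2\|A^2\tilde v\|_0\le Ch\|Av\|_0$. Also $\|z(0)\|_0+\|w(t)-R_hw(t)\|_0\le Ch^2\|Av\|_0$. Both groups are unitary, so $\|e^{itA_h}P_hv-e^{itA}v\|_0\le Ch\|Av\|_0$ for $t\le T$. ∎

We prove Theorem 3 by induction over the steps. Suppose that steps $0,\dots,n-1$ have been solved with $\|U\|_\infty\le K$. As in Lemma 5, $G_j(U)=V_jU_j$ is a fixed $C^2$ function of $(U(0),U_1,\dots,U_k)$. It vanishes at $0$, and it equals $G(v)$ when $U(s)\equiv v$.

*Step 1: a discrete $H^2$ bound.* In step $l<n$, Lemmas 3 and 7 give, for small $\tau$,
$$
\|U\|_2\le C\|u^l\|_2,\qquad \|u^{l+1}\|_2\le(1+C\tau)\|u^l\|_2 .
$$
By (3.4), $\|u^0\|_2\le C$. Hence $\|u_h(t)\|_2\le C$ on $[0,t_n]$, and (2.2) gives $\|U-u^l\|_0\le C\tau$.

*Step 2: the error.* In step $l$, subtract from $U$ the solution of (3.5) with data $u^l$ and $g=0$. The remainder $Z$ has data $v=0$ and $g_j=-iP_hG_j(U)$. By Lemmas 3 and 7, $\|Z\|_2\le C\tau$. Since $Z(1)=\sum_jb_jZ_j'$ and $\|G_j(U)-G(u^l)\|_0\le C\tau$,
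$$
\|u^{l+1}-\mathcal Su^l+i\tau P_hG(u^l)\|_0\le C\tau^2 .
$$
Summing over the steps gives
$$
\Big\|u^n-\mathcal S^nu^0+i\tau\sum_{l<n}\mathcal S^{n-1-l}P_hG(u^l)\Big\|_0\le C\tau .
$$
The function $G(u(t))$ is bounded in $H^2\cap H^1_0$ and, by (1.1), Lipschitz in $t$ with values in $L^2$. Duhamel's formula therefore gives
$$
\Big\|u(t_n)-e^{it_nA}u_0+i\tau\sum_{l<n}e^{it_{n-1-l}A}G(u(t_l))\Big\|_0\le C\tau .
$$
Subtract, use $\|u^0-P_hu_0\|_0\le Ch^2$, and apply Lemma 8 to $u_0$ and to each $G(u(t_l))$. We obtain
$$
\|u(t_n)-u^n\|_0\le C\mu+C\tau\sum_{l<n}\|u(t_l)-u^l\|_0 .
$$
The same holds at all earlier nodes. By Gronwall's inequality and Step 1, $\|u(t)-u_h(t)\|_0\le C\mu$ on $[0,t_n]$.

For $v_h=u_h(t)-R_hu(t)$ we now have $\|v_h\|_0\le C\mu$ and $\|v_h\|_2\le C$. The inequality $\|v_h\|_1^2\le\|v_h\|_0\|v_h\|_2$, Lemma 1, (3.3) and (3.4) give
$$
\|u(t)-u_h(t)\|_1^2\le C\mu,\qquad \|u(t)-u_h(t)\|_\infty\le C(\mu^\theta+h^{1/2}).
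$$
In particular, for small $h$ and $\tau$, $\|u^n\|_\infty\le K'$ with a fixed $K'<K$.

*Step 3: the next step.* For $\hat U\in\mathbb P_k\otimes S_h$ with $\|\hat U\|_\infty\le K$, let $U$ solve (3.5) with $v=u^n$ and $g_j=-iP_hG_j(\hat U)$. Since $\|g\|_0\le C$, Lemma 3 gives $\|U\|_2\le C$, and (3.5) then gives $\|U-u^n\|_0\le C\tau$. By Lemma 1,
$$
\|U\|_\infty\le K'+C\tau^\theta\le K
$$
for small $\tau$. The map $\hat U\mapsto U$ has Lipschitz constant $C\tau<1$ in $\|\cdot\|_0$. So step $n$ has exactly one solution with $\|U\|_\infty\le K$.

All constants and smallness conditions are independent of $n$, which completes the induction. ∎
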